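\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\re}{\mathsf e}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ts}{\mathcal T}
\newcommand{\Os}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

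\begin{document}

\title[Viscoelastic granular gases with large data]{The hydrodynamic limit of viscoelastic granular gases for large and ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Lods and Tristani derived a forced Navier--Stokes--Fourier system from the Boltzmann equation for viscoelastic hard spheres on the torus, for small data and a small initial cooling rate, with weak convergence along subsequences. We remove both smallness conditions and prove strong convergence. The kinetic solution exists, with bounds uniform in the Knudsen number $\e$, for as long as the limiting Navier--Stokes flow is regular, and globally if that flow is global. Such bounds cannot hold any longer. The data may carry acoustic waves and a kinetic layer of any size. For smooth data and true viscoelastic spheres the error is $O(\e/(1+t))$, which is optimal in both $\e$ and $t$. Along global flows the gas becomes spatially homogeneous exponentially fast, and Haff's law holds at every point with its exact constant.
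\end{abstract}

\maketitle

\section{Introduction}

A freely cooling gas of viscoelastic grains becomes more elastic as it slows down. It therefore reaches a regime in which viscosity and inelastic cooling act on the same time scale. Alonso, Lods and Tristani \cite{ALT} identified this regime and obtained its fluid limit for small perturbations, when cooling is weak compared with viscosity. This leaves out the situation of most physical interest, where cooling first amplifies vortices and viscosity prevails only later \cite{BSSP}. The present paper treats that situation, for fluctuations of any size.

\subsection{The Boltzmann equation for granular gases}
We work on $\T^3=(\R/2\pi\mathbb Z)^3$, with normalized measure. For $v,v_*\in\R^3$, $\sigma\in\mathbb S^2$ and $\ell\ge0$, put $z=v-v_*$, $z^-=\frac12(z-|z|\sigma)$, $z^+=z-z^-$ and
\[
v'=v-\theta z^-,\qquad v_*'=v_*+\theta z^-,\qquad \theta=\tfrac12\big(1+\re(\ell|z^-|)\big).
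\]
Here $\re$ is the restitution coefficient. The symmetrized collision operator is defined by
\[
\int Q_\ell(f,g)\psi\,dv=\frac12\int f(v)g(v_*)|z|\,b(\hat z\cdot\sigma)\big[\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\big]d\sigma\,dv_*\,dv .
\]
As in \cite{ALT}, $0\le b\in W^{1,1}(-1,1)$ and $\int b\,d\sigma=1$. In our notation the elastic operator is $Q:=Q_0$, and the gas obeys
\begin{equation}\label{BE}
\e^2\partial_\tau F+\e\,v\cdot\nabla_xF=Q_1(F,F).
\end{equation}
We assume that $\eta(r)=r\re(r)$ is Lipschitz and that, for some $\g,\mathfrak a_0>0$,
\begin{equation}\label{hyp}
0\le\eta'\le1,\qquad 1-\eta'(r)\lesssim r^\g,\qquad 1-\re(r)\sim\mathfrak a_0r^\g\quad(r\to0).
\end{equation}
The coefficients of \cite[Definition 2.1]{ALT} satisfy \eqref{hyp}, and also
\begin{equation}\label{hyp2}
|\re(r)-1+\mathfrak a_0r^\g|\lesssim r^{\bar\g}\qquad\text{for some }\bar\g>\tfrac32\g .
\end{equation}
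True viscoelastic spheres have $\g=\frac15$ and $\bar\g=2\g$.

\subsection{Related literature and strategy}
The closest result is \cite[Theorem 1.1]{ALT}, which follows the work \cite{ALT0} on constant restitution. It requires small data, a small initial cooling rate, condition \eqref{hyp2}, and $q\geq3+\g$ velocity moments. It gives decay like $(1+t)^{-1/2}$, and weak convergence along subsequences on bounded time intervals. Haff's law in the homogeneous case is proved in \cite{AL}.

For elastic collisions, De Masi, Esposito and Lebowitz \cite{DEL} constructed kinetic solutions near smooth Navier--Stokes flows. Gallagher and Tristani \cite{GT} showed that the kinetic life span is at least the fluid one; see also \cite{GL}. On the torus, \cite{GT} requires well-prepared data, since acoustic waves do not disperse there. At the fluid level these waves are handled by Schochet's filtering method \cite{Sch}. Masmoudi \cite{Ma} and Danchin \cite{Da} used the one-dimensional structure of their resonances in the barotropic case, and Jiang and Levermore \cite{JL} studied the averaged system with heat conduction. We borrow these ideas in Appendix \ref{app}.

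The proof has three steps.
\begin{enumerate}
\item[a)] We compare the inelastic and elastic operators by changes of variables in the collision integral, when one argument is Gaussian.
\item[b)] We prove a stability estimate around any approximate solution of bounded size. It uses the splitting of \cite{GMM,BMM}, and the device from \cite{ALT} of moving the bad part of the drift into the equation with polynomial weight. A Lyapunov functional that gives a large weight to the total energy removes the restriction on the cooling rate.
\item[c)] We build an approximate solution by a Hilbert expansion with two time scales. The stability constants do not depend on its higher norms, so rough data follow by density.
\end{enumerate}

\subsection{Self-similar change of variables}
Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. The reference temperature of \cite{ALT} is thus set to $1$, which only changes the unit of velocity. Given a decreasing thermal speed $\ell=\ell_\e(t)$, set
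\[
\tau_\e(t)=\int_0^t\frac{ds}{\ell_\e(s)},\qquad F(\tau_\e(t),x,v)=\ell^{-3}(M+\e h)(t,x,v/\ell),\qquad \xi_\e=-\dot\ell/\ell .
\]
Write $Df=\dv_v(vf)$, $\Ts=\partial_t+\xi_\e D$ and $L_\ell=2Q_\ell(M,\cdot)$. Then \eqref{BE} becomes
\begin{equation}\label{eqh}
\Ts h+\e^{-1}v\cdot\nabla_xh=\e^{-2}L_\ell h+\e^{-1}Q_\ell(h,h)+S,\qquad S=\e^{-3}Q_\ell(M,M)-\e^{-1}\xi_\e DM .
\end{equation}
Introduce
\begin{gather*}
b_\g=\int b(\hat z\cdot\sigma)\Big(\frac{1-\hat z\cdot\sigma}2\Big)^{1+\g/2}d\sigma,\qquad
\mathfrak a_1=\frac{\mathfrak a_0b_\g}{12}\iint MM_*|z|^{3+\g},\\
\zeta(\ell)=-\frac16\int Q_\ell(M,M)|v|^2dv,\qquad
\chi(\ell)=\int_{\R^3}e^{-|z|^2/8}\sup_{0<r\le\ell|z|}\Big|\frac{1-\re(r)^2}{2\mathfrak a_0r^\g}-1\Big|\,dz .
\end{gather*}
The function $\chi$ is nondecreasing, and $\chi(0^+)=0$. Fix an \emph{arbitrary} initial cooling rate $\xi_0>0$, and let
\[
\xi(t)=\frac{\xi_0}{1+\g\xi_0t},\qquad \mathfrak a_1\ell_\e(0)^\g=\e^2\xi_0 .
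\]
We allow two scalings. Each comes with a decay exponent $\beta\in(\frac12,1]$ and a rate $\omega_\e\to0$.
\begin{itemize}
\item[(P)] \emph{The power law of} \cite{ALT}: $\mathfrak a_1\ell^\g=\e^2\xi(t)$. Here we assume \eqref{hyp2}, and set $\beta=\min(\bar\g/\g-1,1)$ and $\omega_\e=\e^{2\beta-1}$.
\item[(B)] \emph{The balanced scaling}: $\dot\ell=-\e^{-2}\zeta(\ell)\ell$. Here only \eqref{hyp} is assumed, and we set $\beta=1$ and $\omega_\e=\e+\chi(\ell_\e(0))$.
\end{itemize}
For true viscoelastic spheres, $\beta=1$ and $\omega_\e\simeq\e$ in both cases.

\subsection{Notations and definitions}
Let $\E^{m,q}$ be the space with norm $\int\|f(\cdot,v)\|_{H^m_x}\jp v^qdv$, and let $\Ss=\bigcap_{m,q}\E^{m,q}$. We fix real numbers $m>\frac32$ and $q>2$, and set
\[
\E=\E^{m,q},\quad \E_1=\E^{m,q+1},\quad \Hs=L^2_v(M^{-1}dv;H^m_x),\quad \Hs_{\pm1}=L^2_v(\jp v^{\pm1}M^{-1}dv;H^m_x).
\]
The spaces $\Hs$ and $\Hs_{\pm1}$ embed in $\E^{m,q'}$ for every $q'$. Constants never depend on $t$ or on $\e$, and $\e$ is always small.

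Let $L=L_0$, and let $\pi$ be the usual projection on $\ker L$. We write $f^\perp=f-\pi f$, and $\mathbf Pf$ for the $x$-average of $\pi f$. A field $U=(\varrho,u,\vartheta)$ is identified with the function $(\varrho+u\cdot v+\frac12\vartheta(|v|^2-3))M$, and $\|U\|$ denotes its $H^m$ norm. With $\mathbf A=v\otimes v-\frac13|v|^2\mathrm{Id}$ and $\mathbf B=\frac12(|v|^2-5)v$, the transport coefficients are
\[
\nu_0=-\tfrac1{10}\int\mathbf A:L^{-1}(\mathbf AM)\,dv>0,\qquad \nu_1=-\tfrac2{15}\int\mathbf B\cdot L^{-1}(\mathbf BM)\,dv>0 .
\]

The acoustic operator is $\A U=\pi(v\cdot\nabla_xU)=(\dv u,\nabla(\varrho+\vartheta),\frac23\dv u)$. It is skew-adjoint for the norm $\int|\varrho|^2+|u|^2+\frac32|\vartheta|^2$. Its eigenvalues are $i\alpha$, with $\alpha=0$ or $\alpha=\pm\sqrt{5/3}\,|k|$, $k\in\mathbb Z^3$, and $P_\alpha$ denotes the corresponding projection. Define a symmetric bilinear map $\B$ and its resonant part $\bar\B$ by
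\begin{gather*}
\B(U,U)=\big(0,\ \dv(u\otimes u-\tfrac13|u|^2\mathrm{Id}),\ \tfrac53\dv(\vartheta u)\big),\\
\bar\B(U,V)=\sum_{\alpha=\alpha'+\alpha''}P_\alpha\B(P_{\alpha'}U,P_{\alpha''}V).
\end{gather*}
Given a mean-free $U_\ini\in H^m$, let $\mathbf h=(-\vartheta,u,\vartheta)$ solve
\begin{equation}\label{NSF}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu_0\Delta u+\nabla p=\xi(t)u,\qquad\dv u=0,\\[2pt]
\partial_t\vartheta+u\cdot\nabla\vartheta-\nu_1\Delta\vartheta=\frac{3(1-\g)}5\xi(t)\vartheta,
\end{cases}
\qquad \mathbf h(0)=P_0U_\ini .
\end{equation}
Let $T^*\in(0,\infty]$ be the life span of $u$ in $H^m$. The acoustic profile $W$ solves
\begin{equation}\label{ac}
\partial_tW+2\bar\B(\mathbf h,W)+\bar\B(W,W)=\tfrac{2\nu_0+\nu_1}3\Delta W-\tfrac{3+2\g}{10}\xi(t)W,\qquad W(0)=U_\ini-P_0U_\ini .
\end{equation}
By Proposition \ref{fluid}, $\vartheta$ and $W$ exist on all of $[0,T^*)$, whatever their size.

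\begin{defi}
Let $J_N$ be the truncation to $|v|\le N$ and to Fourier modes $|k|\le N$. A bounded family $(h^\e_\ini)$ in $\E$ is \emph{admissible} if:
\begin{enumerate}
\item $\iint h^\e_\ini\,(1,v)\,dv\,dx=0$;
\item $\pi h^\e_\ini$ converges in $H^m$ to a mean-free field $U_\ini$;
\item $\lim_{N\to\infty}\limsup_{\e\to0}\|h^\e_\ini-J_Nh^\e_\ini\|_\E=0$.
\end{enumerate}
\end{defi}
The conditions on the means are the normalizations of mass, momentum and temperature made in \cite{ALT}. Under them, every family converging in $\E$ is admissible. So is, along a subsequence, every family bounded in some $\E^{m',q'}$ with $m'>m$ and $q'>q$.

\subsection{Main results}
Throughout, $I$ is either $[0,T]$ with $T<T^*$, or $[0,\infty)$ if $T^*=\infty$.

\begin{theo}\label{main}
Let $m>\frac32$, $q>2$ and $\xi_0>0$, and use either scaling. Let $(h^\e_\ini)$ be admissible. There are $\e_0,C,\lambda>0$ and $\delta_\e\to0$ such that, for $\e<\e_0$, equation \eqref{eqh} has a unique solution $h_\e\in C(I;\E)\cap L^1_{\rm loc}(I;\E_1)$ with datum $h^\e_\ini$, and for all $t\in I$
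\begin{equation}\label{conv}
\big\|h_\e(t)-\mathbf h(t)-e^{-t\A/\e}W(t)\big\|_\E\le Ce^{-\lambda t/\e^2}\|(h^\e_\ini)^\perp\|_\E+\frac{\delta_\e}{(1+t)^{\beta}} .
\end{equation}
If the data are bounded in $\Ss$, one can take $\delta_\e=C(\omega_\e+\|\pi h^\e_\ini-U_\ini\|)$.

Conversely, if $T^*<\infty$, then $\liminf_{\e\to0}\|h_\e(t)\|_\E\to\infty$ as $t\uparrow T^*$.
\end{theo}

The acoustic term tends weakly to zero in $L^2_{\rm loc}(I;\Hs)$. Hence the whole family converges weakly to $\mathbf h$. It converges strongly in $L^1_{\rm loc}(I;\E)$ exactly when $W(0)=0$.

\begin{theo}[Long-time behaviour and Haff's law]\label{long}
In Theorem \ref{main}, suppose that $T^*=\infty$. Then the following hold for small $\e$ and all $t\geq0$.
\begin{enumerate}
\item[(i)] $\|h_\e(t)\|_\E\le Ce^{-\lambda t}+\delta_\e(1+t)^{-\beta}$, and $\|h_\e(t)-\int h_\e(t)\,dx\|_\E\le Ce^{-\lambda t}$.
\item[(ii)] For fixed $\e$, uniformly in $x$,
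\[
\lim_{\tau\to\infty}\tau^{\frac2{1+\g}}\int F(\tau,x,v)|v|^2dv=3\Big(\frac{\e^2}{(1+\g)\mathfrak a_1}\Big)^{\frac2{1+\g}} .
\]
\item[(iii)] $\sup_{[t,2t+1]}\|h_\e\|_\E\ge c\,\e(1+t)^{-1}$.
\item[(iv)] In scaling {\rm(P)}, suppose that $q\ge3+\g$ and that $\re(r)=1-\mathfrak a_0r^\g+(\mathfrak b+o(1))r^{\bar\g}$ as $r\to0$, with $\mathfrak b\ne0$ and $\bar\g<2\g$. Then $\sup_{[t,2t+1]}\|h_\e\|_\E\ge c\,\omega_\e(1+t)^{-\beta}$.
\end{enumerate}
\end{theo}

For true viscoelastic spheres, (iii) shows that the last term in \eqref{conv} can be improved neither to $o(\e)/(1+t)$ nor to $o(1/t)$.

\begin{nb}
The condition $T^*=\infty$ involves only the solenoidal part of the initial velocity. It holds if this part is small, in terms of $\xi_0$. By the classical two-dimensional theory, it also holds if this part is of any size and independent of $x_3$. The temperature, the acoustic waves and the microscopic part are unrestricted. For small data, admissibility is not needed for existence and decay; see Remark \ref{small}.
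\end{nb}

\begin{nb}
Two points differ from the statements in \cite{ALT}. First, the factor in the temperature equation is printed there as $\frac32(1-\g)$, at unit temperature. We find $\frac35(1-\g)$, which is also what Lemma 5.9 and Proposition 5.10 of that paper give. Second, Remark 1.2 and Theorem 5.1 of \cite{ALT} state decay of every order less than $1$ in scaling (P). By (iv), this needs an extra assumption such as $\bar\g\ge2\g$. For instance, $\re(r)=(1+r^{1/5}+r^{7/20})^{-1}$ gives the order $\frac34$ and no better. Scaling (B) always gives the order $1$.
\end{nb}

\subsection{Outline of the paper}
Section \ref{coll} concerns the collision operator, and Section \ref{lin} its linearization. The stability estimate is proved in Section \ref{nonlin}. Theorem \ref{main} is proved in Section \ref{hydro}, and Theorem \ref{long} in Section \ref{haff}. The fluid system is studied in Appendix \ref{app}.

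\section{Estimates on the collision operator}\label{coll}

\subsection{Classical facts}
Write $L=\mathcal K-\Sigma$, where $\Sigma(v)=\int|z|M_*\,dv_*\simeq\jp v$. We use the following properties of the elastic operator with bounded $b$; see \cite{Gr,CIP} and, for the last one, \cite{GPS}. The operator $\mathcal K$ is bounded on $\Hs$, and its kernel satisfies
\begin{equation}\label{grad}
|k_0(v,w)|\lesssim M(v)^{1/2}M(w)^{-1/2}\big(|v-w|+|v-w|^{-1}\big)e^{-|v-w|^2/8}.
\end{equation}
The operator $L$ is self-adjoint on $\Hs$, and
\begin{equation}\label{gap}
\langle Lg,g\rangle_\Hs\le-c\|g^\perp\|_{\Hs_1}^2,\qquad \|Q(f,g)\|_{\Hs_{-1}}\lesssim\|f\|_\Hs\|g\|_{\Hs_1}+\|f\|_{\Hs_1}\|g\|_\Hs .
\end{equation}
The null space is the usual one, because $b$ is positive on an interval and finitely many allowed deflections connect any two directions. Finally, $Q(pM,pM)=-\frac12L(p^2M)$ when $pM\in\ker L$ \cite{BGL}.

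\subsection{Moments and scaling}
Collisions do not increase energy, and $H^m$ is an algebra. Hence, uniformly in $\ell$,
\begin{equation}\label{bil}
\|Q_\ell(f,g)\|_\E\lesssim\|f\|_\E\|g\|_{\E_1}+\|f\|_{\E_1}\|g\|_\E .
\end{equation}
Mass and momentum are conserved, while
\[
\int Q_\ell(f,g)|v|^2dv=-\iint fg_*\Psi_\ell(|z|),\qquad \Psi_\ell(|z|)=\frac{|z|}4\int b\,\big(1-\re(\ell|z^-|)^2\big)|z^-|^2d\sigma .
\]
We have $\Psi_\ell(r)\lesssim r^3\min(1,(\ell r)^\g)$. With $\g'=\min(\g,q-2)$, this gives
\begin{equation}\label{enb}
\Big|\iint Q_\ell(f,g)|v|^2dv\,dx\Big|\lesssim\ell^{\g'}\big(\|f\|_\E\|g\|_{\E_1}+\|f\|_{\E_1}\|g\|_\E\big).
\end{equation}
Against Gaussians, $\Psi_\ell(r)$ can be replaced by $\frac12\mathfrak a_0b_\g\ell^\g r^{3+\g}$, with error $O(\ell^\g\chi(\ell))$. Differentiating the Gaussian integral with respect to density and temperature, we get, for $U=(\varrho,u,\vartheta)$,
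\begin{equation}\label{enU}
\begin{gathered}
\zeta(\ell)=\mathfrak a_1\ell^\g(1+O(\chi(\ell))),\\
\int L_\ell U\,|v|^2dv=-12\mathfrak a_1\ell^\g\Big[(1+O(\chi(\ell)))\varrho+\big(\tfrac{3+\g}4+O(\chi(\ell))\big)\vartheta\Big].
\end{gathered}
\end{equation}

\begin{lem}\label{scal}
In both scalings,
\[
|\xi_\e-\xi|+|\mathfrak a_1\e^{-2}\ell^\g-\xi|+\xi\chi(\ell)\lesssim\omega_\e\xi,\qquad \|\pi S\|\lesssim\omega_\e\xi^{1+\beta}.
\]
\end{lem}
\begin{proof}
Since $DM\in\ker L$ and $\int DM|v|^2=-6$, we have $\pi S=\e^{-1}(\e^{-2}\zeta(\ell)-\xi_\e)DM$. In case (P), $\xi_\e=\xi$ and $\chi(\ell)\lesssim\ell^{\beta\g}\lesssim\e^{2\beta}\xi^\beta$, so \eqref{enU} gives the claim. In case (B), $\pi S=0$. Moreover, $y=\e^2/(\mathfrak a_1\ell^\g)$ satisfies $\dot y=\g(1+O(\omega_\e))$ and $y(0)=1/\xi_0$. Thus $y\xi=1+O(\omega_\e)$, and the claim follows.
\end{proof}

\subsection{Difference between inelastic and elastic collisions}
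Let $G$ be $M$ times a polynomial in $v$. Write
\[
2Q_\ell(G,g)(v)=\int k^G_\ell(v,w)g(w)\,dw-g(v)\int|z|G_*\,dv_* .
\]

\begin{lem}\label{lip}
For every $q\geq0$ there is $q'$ such that, for all $w$ and $\ell$,
\[
\int|k^G_\ell-k^G_0|(v,w)\jp v^qdv\lesssim\ell^\g\jp w^{q'} .
\]
\end{lem}
\begin{proof}
Take $v=w$ in the weak form, and write $z^+=sn_1$, $z^-=rn_2$, with $r,s>0$ and $(n_1,n_2)$ orthonormal. In the variables $p=(r,s,n_1,n_2)$,
\[
|z|\,dz\,d\sigma=4rs\,dr\,ds\,dn=:dp,\qquad \hat z\cdot\sigma=\tanh y,\quad y=\log(s/r),
\]
where $dn$ is a Haar measure. Let $\phi(r)=\frac r2(1+\re(\ell r))$ and $\delta=r-\phi(r)$. By \eqref{hyp},
\[
\tfrac12\le\phi'\le1,\qquad 1-\phi'\lesssim(\ell r)^\g,\qquad 0\le\delta\le\min\big(\tfrac r2,Cr(\ell r)^\g\big).
\]
The outgoing velocities are $w-\phi(r)n_2$ and $w-sn_1-\delta n_2$. They equal $\Pi_1\Theta_1p$ and $\Pi_2\Theta_2p$, where $\Pi_1p=w-rn_2$ and $\Pi_2p=w-sn_1$ are the elastic ones, and
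\[
\Theta_1p=(\phi(r),s,n_1,n_2),\qquad \Theta_2p=\Big(r,s',\frac{sn_1+\delta n_2}{s'},\frac{sn_2-\delta n_1}{s'}\Big),\quad s'=\sqrt{s^2+\delta^2}.
\]
The map $\Theta_1$ is a bijection, with Jacobian $j_1=\phi\phi'/r=1+O((\ell r)^\g)$ relative to $dp$. The map $\Theta_2$ is a bijection onto $\{s>\delta(r)\}$, with Jacobian $j_2=1$, because $s'ds'=s\,ds$ and the frame is only rotated.

Put $f(p)=G(w-z)b(\tanh y)$. Then $k^G_\ell(\cdot,w)+|\cdot-w|G$ is the sum of the images of $f\,dp$ under $\Pi_1\Theta_1$ and $\Pi_2\Theta_2$. After a change of variables, the integral to be estimated is at most
\begin{equation}\label{push}
C\jp w^q\int\Big(\sum_{i=1,2}|f-j_i\,f\circ\Theta_i|+|f|\mathbf 1_{s\le\delta}\Big)\jp z^qdp .
\end{equation}
For any $N$, $|G|+|\nabla G|$ at $w-z$ is $O(\jp w^N\jp z^{-N})$. The image $z'$ of $z$ under either map satisfies $\frac12|z|\le|z'|\le2|z|$ and $|z'-z|\le\delta(1+r/s)$. So the variation of $G$ is $O(\jp w^N\jp z^{-N}\delta(1+r/s))$, and the factor $1/s$ is cancelled by $dp$. This variation, the Jacobian $j_1$ and the set $\{s\le\delta\}$ therefore contribute $O(\ell^\g\jp w^{q+N})$ to \eqref{push}, if $N$ is large.

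It remains to estimate the variation of $\tilde b(y)=b(\tanh y)$, for which $\|\tilde b'\|_{L^1}=\|b'\|_{L^1}$. Fix $r$. The map $\Theta_1$ translates $y$ by $\log(r/\phi)\lesssim(\ell r)^\g$. Hence
\[
\int|\tilde b(y')-\tilde b(y)|\,\frac{ds}s\lesssim(\ell r)^\g\|b'\|_{L^1}.
\]
For $\Theta_2$, a given number lies between $y$ and $y'$ only when $s^2$ belongs to an interval of length $\delta^2$. By Fubini's theorem,
\[
\int|\tilde b(y')-\tilde b(y)|\,s\,ds\le\tfrac12\delta^2\|b'\|_{L^1}.
\]
The remaining weights, $rs^2\jp z^{q-N}$ and $r\jp z^{q-N}$ respectively, are at most $\jp r^{q+3-N}$. Integration in $r$ completes the proof.
\end{proof}

Set $\Delta_\ell=\e^{-2}(Q_\ell-Q)$, with $\ell=\ell_\e(t)$. Lemmas \ref{scal} and \ref{lip} give, for $a\in H^m_x$,
\begin{equation}\label{delta}
\|\Delta_\ell(a(x)G,g)\|_\E\lesssim\xi\,\|a\|_{H^m}\|g\|_{\E^{m,q'}} .
\end{equation}
This holds for all $m>\frac32$ and all $q$. In particular, $\|S\|_\E\lesssim\xi/\e$.

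\section{The inelastic linearized operator}\label{lin}

\subsection{Splitting of $L_\ell$}
Let $Ag=\mathcal K(\mathbf 1_{|v|\le R_0}g)$ and $B_\ell=L_\ell-A$. The bound \eqref{grad} is square integrable at $v=w$. So Minkowski's inequality shows that $A$ is bounded from $\E$ to $\Hs$.

\begin{lem}\label{diss}
One can choose $R_0$ so that the following holds for small $\e$. For data in $\E$ and $f\in L^1_t\E$, the equation $\Ts g+\e^{-1}v\cdot\nabla_xg=\e^{-2}B_\ell g+f$ has a unique solution in $C_t\E\cap L^1_t\E_1$, and
\[
\frac d{dt}\|g\|_\E+c\e^{-2}\|g\|_{\E_1}\le\|f\|_\E .
\]
\end{lem}
\begin{proof}
We first claim that, for some $\kappa>0$ and small $\ell$, the kernel $k'_\ell$ of $B_\ell+\Sigma$ satisfies
\begin{equation}\label{pov}
\int|k'_\ell(v,w)|\jp v^qdv\le(1-\kappa)\Sigma(w)\jp w^q .
\end{equation}
We have $v'-v_*=z^++(1-\theta)z^-$ and $v_*'-v_*=\theta z^-$, with $\theta\in[\frac12,1]$. Let $y=|z^-|^2/|z|^2$. The squares of these two vectors add up to at most $|z|^2$, and each is at most $\max(1-\frac34y,y)|z|^2$. Hence
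\[
\int b\,\big(|v'-v_*|^q+|v_*'-v_*|^q\big)d\sigma\le|z|^q\int b\,\max(1-\tfrac34y,y)^{\frac q2-1}d\sigma=:(1-2\kappa)|z|^q .
\]
Here $\kappa>0$ because $q>2$, and $\kappa$ does not depend on $\ell$. Integration against $|z|M_*$ proves \eqref{pov} for $|w|>R_0$, if $R_0$ is large. For $|w|\le R_0$ we have $k'_\ell=k^M_\ell-k^M_0$, and Lemma \ref{lip} applies.

Now consider the equation with $-\Sigma$ in place of $B_\ell$. It is solved along characteristics. Translations in $x$ preserve the $H^m$ norm, so
\[
\frac d{dt}\|g\|_\E+\e^{-2}\|\Sigma g\|_\E\le q\xi_\e\|g\|_\E+\|f\|_\E .
\]
By \eqref{pov}, the operator $B_\ell+\Sigma$ can be added through a Neumann series. The term $q\xi_\e\|g\|_\E$ is absorbed for small $\e$.
\end{proof}

The same argument shows that $e^{sB_0}$ decays exponentially in $\E$, and that $\int_0^\infty\|e^{sB_0}g\|_{\E_1}ds\lesssim\|g\|_\E$. As in \cite{GMM}, write
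\[
e^{sL}=e^{sB_0}+\int_0^se^{(s-s')L}Ae^{s'B_0}ds' ,
\]
apply $1-\pi$, and use \eqref{gap}. For $\pi g=0$ this yields
\begin{equation}\label{semi}
\|e^{sL}g\|_\E\lesssim e^{-\lambda s}\|g\|_\E,\qquad \|L^{-1}g\|_{\E_1}\lesssim\|g\|_\E,
\end{equation}
where $L^{-1}g=-\int_0^\infty e^{sL}g\,ds$. These bounds hold for all $m>\frac32$ and $q>2$.

\subsection{Hypocoercive norm}
Let $\tilde Dg=Dg+\frac12|v|^2g=M^{1/2}D(M^{-1/2}g)$, so that $\langle\tilde Dg,g\rangle_\Hs=\frac32\|g\|_\Hs^2$. The next lemma is a version of Kawashima's method \cite{Ka}; compare \cite[Section 3.3]{ALT}.

\begin{lem}\label{hypo}
There is a Hilbertian seminorm $\tn\cdot$ on $\Hs$, equivalent to $\|(1-\mathbf P)\cdot\|_\Hs$ uniformly in $\e$, with the following property. If $g\in C_t\Hs\cap L^2_t\Hs_1$ solves
\[
\partial_tg+\xi_\e\tilde Dg+\e^{-1}v\cdot\nabla_xg=\e^{-2}Lg+f+\e^{-1}N,\qquad\pi N=0,
\]
with $f\in L^1_t\Hs$ and $N\in L^2_t\Hs_{-1}$, then
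\[
\frac12\frac d{dt}\tn g^2+c\tn g^2+\frac c{\e^2}\|g^\perp\|_{\Hs_1}^2\le C\big(\xi\|g\|_\Hs^2+\|f\|_\Hs\tn g+\|N\|_{\Hs_{-1}}^2\big).
\]
\end{lem}
\begin{proof}
Let $k\ne0$, and let $g=g(v)$ be complex, with $\pi g=(\varrho,u,\vartheta)$. Using the scalar product and norm $|\cdot|$ of $L^2(M^{-1}dv)$, define
\[
I_k(g)=\operatorname{Re}\langle i(v\cdot\hat k)\pi g,g^\perp\rangle+\tfrac12\operatorname{Re}(i\varrho\,\hat k\cdot\bar u).
\]
This is a quadratic form in finitely many polynomial moments of $g$. Its derivative along $\dot g=-i(v\cdot\hat k)g$ is
\[
-|u|^2-\tfrac13|\hat k\cdot u|^2-\tfrac52|\vartheta|^2+\tfrac12\big(|\hat k\cdot u|^2-|\varrho|^2-\operatorname{Re}\varrho\bar\vartheta\big)+O(|g||g^\perp|)\le-c|\pi g|^2+C|g^\perp|^2 .
\]
For a small fixed $\kappa>0$, put
\[
\tn g^2=\|(1-\mathbf P)g\|_\Hs^2+\kappa\e\sum_{k\ne0}\jp k^{2m}|k|^{-1}I_k(\hat g_k).
\]
In the derivative of the first term, $L$ gives $-c\e^{-2}\|g^\perp\|_{\Hs_1}^2$. In the derivative of the second, transport gives at most $-c\kappa\|(\pi-\mathbf P)g\|_\Hs^2+C\kappa\|g^\perp\|_\Hs^2$, and $L$ gives $O(\kappa\e^{-1}\tn g\,\|g^\perp\|_\Hs)$. The drift contributes $O(\xi\|g\|_\Hs^2)$, since the moments of $\tilde Dg$ are controlled by $\|g\|_\Hs$. The sources contribute at most
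\[
C\|f\|_\Hs\tn g+C\|N\|_{\Hs_{-1}}\big(\e^{-1}\|g^\perp\|_{\Hs_1}+\tn g\big).
\]
Young's inequality concludes the proof when $\kappa$ is small.
\end{proof}

\section{Nonlinear analysis}\label{nonlin}

\subsection{Local solutions}
There is $c_0>0$ such that, if $\e(1+\|h(t_0)\|_\E)\le c_0$, then \eqref{eqh} has a unique solution on $[t_0,t_0+c_0\e^2]$. Indeed, on this interval set $\|h\|_*=\sup\|h\|_\E+\e^{-2}\int\|h\|_{\E_1}$. By \eqref{bil},
\[
\int\|\e^{-2}Ah+\e^{-1}Q_\ell(h,h)+S\|_\E\,dt\lesssim c_0\|h\|_*+\e\|h\|_*^2+\e ,
\]
with a similar bound for differences. Lemma \ref{diss} then gives a contraction on a ball of radius $C(1+\|h(t_0)\|_\E)$. Any solution lies in this ball for a short time, which proves uniqueness. Thus a solution continues as long as it satisfies a bound independent of $\e$. Zero total mass and momentum are propagated.

\subsection{Splitting of the equation}
Let $a\in C(I;\E)\cap L^1_{\rm loc}(I;\E_1)$ have zero total mass and momentum, and satisfy $\sup\|a\|_\E\le K$. Assume that
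\[
\Res a:=\Ts a+\e^{-1}v\cdot\nabla_xa-\e^{-2}L_\ell a-\e^{-1}Q_\ell(a,a)-S
\]
belongs to $L^1_{\rm loc}(I;\E)$. In this section, constants and the threshold on $\e$ depend on $a$ only through $K$.

Let $h$ be a solution with zero total mass and momentum. Put $R=h-a$, $U=\pi a$ and $P=\pi R$. On an interval where $\|R\|_\E\le1$, define $R^1$, with zero initial value, by the \emph{linear} equation
\begin{equation}\label{R1}
\begin{gathered}
\partial_tR^1+\xi_\e\tilde DR^1+\e^{-1}v\cdot\nabla_xR^1=\e^{-2}LR^1+\e^{-2}A(R-R^1)+\e^{-1}N^1,\\
N^1=Q(2U+P,P)+2Q(U+P,R^{1\perp}).
\end{gathered}
\end{equation}
It has a unique solution in $C_t\Hs\cap L^2_t\Hs_1$. To see this, solve along characteristics with the damping $\e^{-2}\Sigma$, and iterate. The operators $\mathcal K$ and $A$ are bounded on $\Hs$. By \eqref{gap}, the last term of $\e^{-1}N^1$ has size $O(\e)$ relative to the damping.

The difference $R^0=R-R^1$ lies in $C_t\E\cap L^1_t\E_1$ and solves
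\begin{equation}\label{R0}
\Ts R^0+\e^{-1}v\cdot\nabla_xR^0=\e^{-2}B_\ell R^0+2\Delta_\ell(M,R^1)+\tfrac12\xi_\e|v|^2R^1+\e^{-1}N^0-\Res a .
\end{equation}
Here $N^0=Q_\ell(2a+R,R)-N^1$, that is,
\begin{multline}\label{N0}
N^0=\e^2\big[\Delta_\ell(2U+P,P)+2\Delta_\ell(U+P,R^{1\perp})\big]\\
+\big[2Q_\ell(U+P,R^{0\perp})+Q_\ell(R^\perp,R^\perp)+2Q_\ell(a^\perp,R)\big].
\end{multline}
We shall estimate the quantities
\begin{gather*}
X=\|R^0\|_\E,\qquad Y=\tn{R^1},\qquad E=\iint R|v|^2dv\,dx,\qquad n=X+Y+|E|,\\
\X=\e^{-2}\|R^0\|_{\E_1},\qquad \G=\e^{-2}\|R^{1\perp}\|_{\Hs_1}^2,
\end{gather*}
in terms of $k=\e^{-1}\|a^\perp\|_{\E_1}$ and $\mathsf r=\|\Res a\|_\E$. Since $\mathbf PR=(0,0,E/3)$ and $\mathbf PR^1=\mathbf PR-\mathbf PR^0$, we have $\|R\|_\E+\|R^1\|_\Hs\lesssim n$.

\begin{lem}\label{ineq}
As long as $\|R\|_\E\le1$ and $n\le1$,
\begin{align}
\dot X+c\X&\le C(\xi+k)n+C\e\G+\mathsf r,\label{iX}\\
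Y\dot Y+cY^2+c\G&\le C\X Y+C(\xi+\|U\|^2+n^2)n^2,\label{iY}\\
|\dot E+(1+\g)\xi E|&\le o(1)\big((\xi+k)n+\X+\G\big)+C\e\xi\G^{1/2}+C\mathsf r.\label{iE}
\end{align}
Here $o(1)\to0$ as $\e\to0$, uniformly in time.
\end{lem}
\begin{proof}
By \eqref{delta}, the first bracket in \eqref{N0} is $O(\xi n)$ in $\E$. By \eqref{bil}, the second has norm at most
\begin{equation}\label{second}
C\big(\|R^0\|_{\E_1}+\|R^{1\perp}\|_{\Hs_1}^2+\|a^\perp\|_{\E_1}n\big)=C\e(\e\X+\e\G+kn).
\end{equation}
The two terms in \eqref{R0} that are linear in $R^1$ are $O(\xi n)$. Lemma \ref{diss} now gives \eqref{iX}.

By \eqref{gap}, $\|N^1\|_{\Hs_{-1}}^2\lesssim(\|U\|^2+n^2)n^2+\e^2\G$. Also $\|\e^{-2}AR^0\|_\Hs\lesssim\X$. So \eqref{iY} follows from Lemma \ref{hypo}.

For \eqref{iE}, test the equation for $R$ against $|v|^2$. Since $\pi N^1=0$,
\[
\dot E=2\xi_\e E+\iint|v|^2\big[\e^{-2}L_\ell(\mathbf PR+R^{0\perp}+R^{1\perp})+\e^{-1}N^0-\Res a\big]dv\,dx .
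\]
By \eqref{enU} and Lemma \ref{scal}, the drift and $\mathbf PR$ together give $-(1+\g+O(\omega_\e))\xi E$. By \eqref{enb}, $R^{0\perp}$ gives $O(\ell^{\g'}\X)$. By \eqref{delta}, $R^{1\perp}$ gives $O(\e\xi\G^{1/2})$. The first bracket of $N^0$ gives $O(\e\xi n)$. For the second, we use \eqref{enb} in place of \eqref{bil}, and gain a factor $\ell^{\g'}$ over \eqref{second}.
\end{proof}

\subsection{The stability estimate}
Let $p=1+\frac1{2\g}$, so that $p>1\geq\beta$.

\begin{prop}\label{stab}
Suppose in addition that $\int_I\|\pi a\|^2dt\le K$ and that $k\le K\xi+k_0$, with $k_0\geq0$ and $\int_Ik_0\le K$. Let $h_\ini\in\E$ have zero total mass and momentum, and set
\[
\delta=\|h_\ini-a(0)\|_\E+\sup_{t\in I}\,(1+t)^{\beta-p}\int_0^t(1+s)^p\,\mathsf r(s)\,ds .
\]
If $\e$ and $\delta$ are small in terms of $K$, then $h$ exists on $I$, and
\[
\|h(t)-a(t)\|_\E\le C\delta(1+t)^{-\beta},\qquad \int_I(\X+\G)\,dt\le C .
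\]
\end{prop}
\begin{proof}
Let $Z=(X^2+Y^2+\Gamma^2E^2)^{1/2}$, where $\Gamma\ge1$ will be fixed below. Then $n\le\sqrt3Z$. We work while $Z\le z_0$, where $z_0\le\frac12$ is small enough to force $\|R\|_\E\le\frac12$. We may assume $Z>0$; otherwise the differential inequalities are integrated from the last zero of $Z$.

Add $X$ times \eqref{iX}, inequality \eqref{iY}, and the bound on $\Gamma^2E\dot E$ given by \eqref{iE}. Use $\Gamma|E|\le Z$ and $\e\Gamma Z\xi\G^{1/2}\le\e\Gamma(\G+\xi^2Z^2)$, and divide by $Z$. If $\e$ is small in terms of $\Gamma$, we obtain
\[
\dot Z+\frac{cY^2+(1+\g)\xi\Gamma^2E^2}Z+c\G\le C_1\X+C(\xi+k)n+\tfrac18\xi Z+C(\|U\|^2+Z^2)Z+C\Gamma\mathsf r .
\]
The constants $c$, $C$ and $C_1$ do not depend on $\Gamma$. Choose $C_2$ so that $C_2$ times \eqref{iX} absorbs $(C_1+1)\X$. Then $\N=Z+C_2X\simeq Z$ satisfies
\begin{equation}\label{lyap}
\dot\N+\X+c\G+\frac{cY^2+(1+\g)\xi\Gamma^2E^2}Z\le C(\xi+k)n+\tfrac18\xi Z+C(\|U\|^2+Z^2)Z+C\Gamma\mathsf r ,
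\end{equation}
again with constants independent of $\Gamma$.

Insert $k\le K\xi+k_0$. The only term that is not integrable in time, apart from $\frac18\xi Z$, is of the form $C\xi n$. We have
\[
C\xi n\le C\xi X+\Big(\frac18+\frac C\Gamma\Big)\xi Z+C'\xi\frac{Y^2}Z .
\]
Fix $\Gamma=\max(1,8C)$. Next fix $t_0$ such that $(C'+1+\g)\xi(t_0)\le c$. For $t\ge t_0$,
\[
\frac{(c-C'\xi)Y^2+(1+\g)\xi\Gamma^2E^2}Z\ge(1+\g)\xi\,\frac{Z^2-X^2}Z\ge(1+\g)\xi(Z-X).
\]
All terms of size $O(\xi X)$ are absorbed by $\frac12\X$. Therefore, at all times,
\begin{equation}\label{final}
\dot\N+(\g+\tfrac12)\xi\N+\tfrac12\X+c\G\le C\big(\mathbf 1_{t\le t_0}+k_0+\|U\|^2+\N^2\big)\N+C\mathsf r .
\end{equation}
Note that $\exp\int_0^t(\g+\frac12)\xi=(1+\g\xi_0t)^p$ and that $\N(0)\lesssim\|R(0)\|_\E$. As long as $Z\le z_0$ and $\int_0^t\N^2\le1$, Gronwall's lemma gives $\N(t)\le C\delta(1+t)^{-\beta}$. Since $\beta>\frac12$, both conditions are strictly improved when $\delta$ is small. The local theory then extends $h$ to $I$.

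Finally, $p>\beta>0$, so the definition of $\delta$ and a dyadic decomposition give $\int_I\mathsf r\lesssim\delta$. Integrating \eqref{final} yields the bound on $\X$ and $\G$.
\end{proof}

\section{Cauchy theory and hydrodynamic limit}\label{hydro}

\subsection{Commuting with the drift}
Let $\mu(t)=\ell_\e(t)/\ell_\e(0)$ and $\Lambda_tf(v)=\mu^3f(\mu v)$. Then $\Ts=\Lambda_t\partial_t\Lambda_t^{-1}$, and by homogeneity
\[
Q_{\ell(t)}(\Lambda_tf,\Lambda_tg)=\mu^{-1}\Lambda_tQ_{\ell(0)}(f,g),\qquad Q(\Lambda_tf,\Lambda_tg)=\mu^{-1}\Lambda_tQ(f,g).
\]
Consequently, for $\mathcal Q=Q$, $Q_{\ell(t)}$ or $\Delta_{\ell(t)}$,
\begin{equation}\label{prod}
\Ts\mathcal Q(f,g)=\mathcal Q(\Ts f,g)+\mathcal Q(f,\Ts g)+\xi_\e\mathcal Q(f,g).
\end{equation}
The subspace $\{\pi f=0\}$ is invariant under $\Lambda_t$. On it, $\Lambda_t^{-1}L\Lambda_t=2\mu^{-1}Q(\Lambda_t^{-1}M,\cdot)$ is a $C^1$ family of isomorphisms from $\E_1$ to $\E$, by \eqref{bil} and \eqref{semi}. Differentiating its inverse, we get
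\begin{equation}\label{inv}
\Ts L^{-1}f=L^{-1}\big[\Ts f-\xi_\e f-2\xi_\e Q(DM,L^{-1}f)\big].
\end{equation}
The commutators of $\Ts$ with $\pi$ and with $v\cdot\nabla_x$ are $\xi_\e$ times continuous operators on $\Ss$. So $\Ts$ can be applied to all the correctors below, with no further smoothness of $b$ or $\re$.

\subsection{The approximate solution}
Define
\[
\mathcal VU=\big(0,\nu_0(\Delta u+\tfrac13\nabla\dv u),\tfrac53\nu_1\Delta\vartheta\big),\qquad \mathcal RU=\big(0,u,-2\varrho-(1+\g)\vartheta\big).
\]
We show in Appendix \ref{app} that \eqref{NSF}--\eqref{ac} is equivalent to the following equation for $\bar U=\mathbf h+W$:
\begin{equation}\label{avg}
\partial_t\bar U=\sum_\alpha P_\alpha(\mathcal V+\xi\mathcal R)P_\alpha\bar U-\bar\B(\bar U,\bar U).
\end{equation}

\begin{prop}\label{approx}
Let $\bar U$ be a smooth mean-free solution of \eqref{avg} on $I$, all of whose derivatives are $O(e^{-\lambda t})$. Let $g_\ini$ range over a bounded subset of $\Ss$, with $\pi g_\ini=0$. There is a function $a$, with zero total mass and momentum, such that
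\begin{align*}
\|\Res a\|_\E&\le C_\sharp\big(\omega_\e(1+t)^{-1-\beta}+\e^{-1}e^{-\lambda t/\e^2}\big),\\
\|a(0)-\bar U(0)-g_\ini\|_\E&\le C_\sharp\e,\\
\|\pi a-e^{-t\A/\e}\bar U\|&\le C_\sharp\e e^{-\lambda t},\\
\|a^\perp\|_\E&\le Ce^{-\lambda t/\e^2}\|g_\ini\|_\E+C_\sharp\e\xi,\\
\e^{-1}\|a^\perp\|_{\E_1}&\le C\big(\|\bar U\|_{H^{m+1}}+\|\bar U\|^2+\xi\big)+C_\sharp\big(\e e^{-\lambda t}+\e^{-1}e^{-\lambda t/\e^2}\big),
\end{align*}
possibly with a smaller $\lambda>0$. The constant $C_\sharp$ depends on higher norms of $\bar U$ and $g_\ini$, but $C$ does not.
\end{prop}
\begin{proof}
We use functions of $(t,s,x,v)$, evaluated in the end at $s=t/\e$. We write $f=\Os(w)$ if each seminorm in $\Ss$ of each $\partial_s^jf$ is $O(w(t))$, uniformly in $s$ and $\e$. Inside $\Os$, the rate $\lambda$ may depend on the seminorm.

\emph{Step 1: the hydrodynamic terms.} Let $U_0=e^{-s\A}\bar U(t)$ and
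\[
U_1=\sum_{\alpha\ne\alpha'}\frac{P_\alpha(\mathcal V+\xi\mathcal R)P_{\alpha'}U_0}{i(\alpha-\alpha')}-\sum_{\alpha\ne\alpha'+\alpha''}\frac{P_\alpha\B(P_{\alpha'}U_0,P_{\alpha''}U_0)}{i(\alpha-\alpha'-\alpha'')} .
\]
Consider an interaction of the modes $k$ and $l$; in the first sum, take $l=0$. The denominator is $i\sqrt{5/3}$ times a signed sum of at most three square roots of integers. This sum is a nonzero algebraic integer of degree at most $8$, whose conjugates are bounded by $2(|k|+|l|)$. Its modulus is therefore at least $(2|k|+2|l|)^{-7}$. Hence $U_1$ and $\partial_tU_1$ are $\Os(e^{-\lambda t})$. The field $U_1$ is mean-free, and by \eqref{avg}
\begin{equation}\label{U1}
\partial_tU_0+(\partial_s+\A)U_1=(\mathcal V+\xi\mathcal R)U_0-\B(U_0,U_0).
\end{equation}

\emph{Step 2: the kinetic correctors.} Set
\[
g_1=L^{-1}\big[v\cdot\nabla_xU_0-Q(U_0,U_0)\big]^\perp+g_S,\qquad g_S=-L^{-1}\Delta_\ell(M,M)^\perp .
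\]
By \eqref{delta}, \eqref{prod} and \eqref{inv}, $g_S=\Os(\xi)$ and $\Ts g_S=\Os(\xi^2)$. The other part of $g_1$ equals
\[
L^{-1}\big((\mathbf A:\nabla u+\mathbf B\cdot\nabla\vartheta)M\big)+\tfrac12(U_0^2/M)^\perp,
\]
where $(\varrho,u,\vartheta)$ are the components of $U_0$. By isotropy, and since $g_S$ is radial,
\[
\int\mathbf Ag_1=-\nu_0\big(\nabla u+\nabla u^T-\tfrac23\dv u\,\mathrm{Id}\big)+u\otimes u-\tfrac13|u|^2\mathrm{Id},\qquad\int\mathbf Bg_1=\tfrac52(\vartheta u-\nu_1\nabla\vartheta).
\]
Thus $\pi(v\cdot\nabla_xg_1)=\B(U_0,U_0)-\mathcal VU_0$. Also, \eqref{enU} and Lemma \ref{scal} give
\[
\pi\big[2\Delta_\ell(M,U_0)-\xi DU_0\big]=\xi\mathcal RU_0+\Os(\omega_\e e^{-\lambda t}).
\]
Now let $a_1=U_1+g_1$ and
\[
H=\partial_tU_0+\xi DU_0+(\partial_s+v\cdot\nabla_x)a_1-2\Delta_\ell(M,U_0)-2Q(U_0,a_1),\qquad g_2=L^{-1}H^\perp .
\]
The last two identities and \eqref{U1} show that $\pi H=\Os(\omega_\e e^{-\lambda t})$. Since $g_S$ is independent of $s$ and $x$, every term of $H$ contains a factor coming from $\bar U$. Hence $g_2$ and $\Ts g_2$ are $\Os(e^{-\lambda t})$.

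\emph{Step 3: the residual.} Put $\tilde a=\e a_1+\e^2g_2$. In $\Res(U_0+\tilde a)$, the terms of order $\e^{-1}$ cancel by the definition of $g_1$. What remains is
\begin{multline*}
\pi H-\pi S+(\xi_\e-\xi)DU_0+\Ts\tilde a+\e(\partial_s+v\cdot\nabla_x)g_2-2\Delta_\ell(M,\tilde a)\\
-2\e Q(U_0,g_2)-\e\Delta_\ell(U_0,U_0+2\tilde a)-\e^{-1}Q_\ell(\tilde a,\tilde a),
\end{multline*}
where $\Ts$ acts at fixed $s$. We have $\tilde a=\Os(\e\xi)$ and $\Ts\tilde a=\Os(\e\xi^2)$. By \eqref{bil}, \eqref{delta} and Lemma \ref{scal}, the whole expression is $\Os(\omega_\e\xi^{1+\beta})$.

\emph{Step 4: the initial layer.} Let $\mathsf l(t)=\Lambda_te^{tL/\e^2}g_\ini$. Then $\pi\mathsf l=0$. The norm of $\Lambda_t$ grows at most polynomially in $t$. So \eqref{semi} gives $\|\mathsf l\|_\E\le Ce^{-\lambda t/\e^2}\|g_\ini\|_\E$ and $\mathsf l=\Os(e^{-\lambda t/\e^2})$. By homogeneity,
\[
\Ts\mathsf l-\e^{-2}L\mathsf l=2\e^{-2}Q(\mu\Lambda_tM-M,\mathsf l)=\Os(\e^{-2}te^{-\lambda t/\e^2}).
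\]
Take $a=U_0+\tilde a+\mathsf l$. The other contributions of $\mathsf l$ to $\Res a$ are $\e^{-1}v\cdot\nabla_x\mathsf l$, $-2\Delta_\ell(M,\mathsf l)$ and $-\e^{-1}Q_\ell(2a-\mathsf l,\mathsf l)$. All of them are $\Os(\e^{-1}e^{-\lambda t/\e^2})$. This proves the first estimate.

The other estimates follow from $\pi a=U_0+\e U_1$ and $a^\perp=\e g_1+\e^2g_2+\mathsf l$, together with the bound
$\|g_1\|_{\E_1}\le C(\|\bar U\|_{H^{m+1}}+\|\bar U\|^2+\xi)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $U^N_\ini$ be the truncation of $U_\ini$ to $|k|\le N$, and set
\[
d_N=\|U^N_\ini-U_\ini\|+\limsup_{\e\to0}\|h^\e_\ini-J_Nh^\e_\ini\|_\E,
\]
so that $d_N\to0$. By Proposition \ref{fluid}, for large $N$ the datum $U^N_\ini$ generates a smooth solution $\bar U^N$ of \eqref{avg} on $I$. It satisfies
\[
\|\bar U^N(t)-\bar U(t)\|\le Cd_Ne^{-\lambda t},\qquad \sup_Ie^{\lambda t}\|\bar U^N\|+\int_I\|\bar U^N\|_{H^{m+1}}dt\le C,
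\]
with $C$ independent of $N$.

Apply Proposition \ref{approx} to $\bar U^N$ and $g_\ini=(J_Nh^\e_\ini)^\perp$. For fixed $N$, these functions $g_\ini$ are bounded in $\Ss$. The hypotheses of Proposition \ref{stab} hold for $\e<\e(N)$, with a constant $K$ \emph{independent of $N$}. Indeed, each term carrying $C_\sharp$ tends to zero with $\e$ in the norm in which it is measured. Moreover, the quantity $\delta$ of that proposition satisfies
\[
\delta\le C\big(\|\pi h^\e_\ini-U^N_\ini\|+\|h^\e_\ini-J_Nh^\e_\ini\|_\E\big)+C_\sharp\omega_\e,
\]
so that $\limsup_{\e\to0}\delta\le Cd_N$.

Fixing one large $N$ gives existence on $I$ for small $\e$. For every large $N$, the bounds on $h_\e-a$, $\pi a$ and $a^\perp$ give \eqref{conv}, with $\limsup\delta_\e\le Cd_N$. The constants $C$ and $\lambda$ in the first term of \eqref{conv} come from \eqref{semi}, and do not depend on $N$. Letting $N\to\infty$ shows that the best constant $\delta_\e$ tends to zero.

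If the data are bounded in $\Ss$, then $U_\ini$ is smooth and no truncation is needed. Taking $g_\ini=(h^\e_\ini)^\perp$ gives the stated rate.

Finally, $e^{-s\A}$ is an isometry of $H^m$. So \eqref{conv} gives $\liminf_\e\|h_\e(t)\|_\E\ge c\|\bar U(t)\|$ for $0<t<T^*$. The right side tends to infinity as $t\uparrow T^*$ if $T^*<\infty$. \qed

\begin{nb}\label{small}
Take $\bar U=0$ and $g_\ini=0$ in Proposition \ref{approx}, and apply Proposition \ref{stab}. For every $\xi_0$ we obtain $\alpha_0,\e_0>0$ with the following property. If $\e<\e_0$, any datum with zero total mass and momentum and $\|h_\ini\|_\E\le\alpha_0$ generates a global solution, and
\[
\|h(t)\|_\E\le C(\|h_\ini\|_\E+\omega_\e)(1+t)^{-\beta}.
\]
\end{nb}

\section{Long-time behaviour and Haff's law}\label{haff}
We now prove Theorem \ref{long}.

\emph{Proof of} (i). The first bound follows from \eqref{conv} and Proposition \ref{fluid}. For the second, fix one approximate solution $a$ from the previous proof. We have
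\[
\e^{-1}\|h_\e^\perp\|_{\E_1}\lesssim\e^{-1}\|a^\perp\|_{\E_1}+\e\X+\G^{1/2}.
\]
By Proposition \ref{stab}, the right side is bounded in $L^1(\R_+)+L^2(\R_+)$, uniformly in $\e$. Also, $\|\pi h_\e\|$ is bounded in $L^2(\R_+)$.

Now repeat Section \ref{nonlin}, starting from a time $t_1$, with the exact solution $h_\e(t,x+y,v)$ in the role of $a$. Then $\mathsf r=0$ and $E\equiv0$. Take $\Gamma=1$ in \eqref{lyap}. Since $Y^2/Z\ge Z-X$, we get
\[
\dot\N+c\N\le C\big(\xi+k+\|U\|^2+\N^2\big)\N .
\]
By the bounds just proved,
\[
\int_{t_1}^t(\xi+k+\|U\|^2)\,ds\le C(1+\sqrt{t-t_1}),
\]
with $C$ independent of $t_1$, $y$ and $\e$. Choose $t_1$ large and $\e$ small, so that $\|h_\e(t_1)\|_\E$ is small. A continuity argument then gives $\N(t)\le Ce^{-c(t-t_1)/2}$. Averaging over $y\in\T^3$ proves the claim.

\emph{Proof of} (ii). At time $\tau=\tau_\e(t)$,
\[
\int F|v|^2dv=\ell^2\Big(3+\e\int h_\e|v|^2dv\Big).
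\]
The last integral tends to zero uniformly in $x$, by (i) and the Sobolev embedding. In both scalings, as $t\to\infty$,
\[
\frac d{d\tau}\ell^{-1-\g}=(1+\g)\xi_\e\ell^{-\g}\longrightarrow(1+\g)\mathfrak a_1\e^{-2}.
\]
Integrating in $\tau$ gives the result.

\emph{Proof of} (iii). Let $\psi=|v|^4-10|v|^2+15$, which is orthogonal to $\ker L$. Average $\psi(v)+\psi(v_*)$ over the Gaussian centre of mass. Up to a constant, the result is $\frac18|z|^4-\frac52|z|^2$. A collision lowers $|z|^2$ by $(1-\re^2)|z^-|^2$. Therefore, as $\ell\to0$,
\[
\int Q_\ell(M,M)\psi\,dv\sim-\tfrac14\mathfrak a_0b_\g\ell^\g\iint MM_*|z|^{3+\g}(|z|^2-10)=-6(1+\g)\mathfrak a_1\ell^\g .
\]
By Lemmas \ref{scal} and \ref{lip}, $\int|S|\jp v^5dv\lesssim\xi/\e$. So there is a fixed smooth, compactly supported truncation $\tilde\psi$ of $\psi$ such that $\int S\tilde\psi\le-c\xi/\e$, for small $\e$ and all $t$. Test \eqref{eqh} against $\tilde\psi$ on $[t,t+1]\times\T^3$. All the other terms are $O(\e^{-2}\sup_{[t,t+1]}\|h_\e\|_\E)$. Hence this supremum is at least $c\,\e\,\xi(t+1)$.

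\emph{Proof of} (iv). Here $\zeta(\ell)-\mathfrak a_1\ell^\g\sim-c\,\mathfrak b\,\ell^{\bar\g}$, with $c>0$. So $\int S|v|^2dv$ has a constant sign, and its modulus is at least $c\,\omega_\e\xi^{1+\beta}$. Since $q\ge3+\g$ and $\Psi_\ell(r)\lesssim\e^2\xi r^{3+\g}$,
\[
\Big|\frac d{dt}\iint h_\e|v|^2dv\,dx-\int S|v|^2dv\Big|\lesssim\xi\|h_\e\|_\E .
\]
Integration over $[t,2t+1]$ gives the claim. \qed

\appendix
\section{The averaged fluid system}\label{app}

\begin{prop}\label{fluid}
For mean-free data in $H^m$, equation \eqref{avg} is equivalent to \eqref{NSF}--\eqref{ac}. Its life span is $T^*$, and $\|\bar U(t)\|\to\infty$ as $t\uparrow T^*$ if $T^*<\infty$.

There are $C,\lambda>0$ such that every mean-free $U'_\ini$ close enough to $U_\ini$ in $H^m$ generates a solution $\bar U'$ on $I$, with
\[
\|\bar U'(t)-\bar U(t)\|\le Ce^{-\lambda t}\|U'_\ini-U_\ini\|,\qquad \sup_Ie^{2\lambda t}\|\bar U'\|^2+\int_Ie^{2\lambda t}\|\bar U'\|_{H^{m+1}}^2dt\le C .
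\]
If $U'_\ini$ is smooth, all derivatives of $\bar U'$ are $O(e^{-\lambda t})$.
\end{prop}
\begin{proof}
\emph{Step 1: structure.} The projection $P_0$ replaces $u$ by its solenoidal part, and $(\varrho,\vartheta)$ by $(\frac35\vartheta-\frac25\varrho)(-1,1)$. The unit acoustic eigenvectors are
\[
\sqrt{3/10}\,\big(1,\pm\sqrt{5/3}\,\hat k,\tfrac23\big)e^{ik\cdot x}.
\]
On the range of $P_0$, direct substitution gives the terms of \eqref{NSF}. On an acoustic eigenvector, the diagonal entries of $\mathcal V$ and $\mathcal R$ are
\begin{gather*}
-\tfrac3{10}\big(\tfrac{20}9\nu_0+\tfrac{10}9\nu_1\big)|k|^2=-\tfrac{2\nu_0+\nu_1}3|k|^2,\\
\tfrac3{10}\big(\tfrac53-2-\tfrac23(1+\g)\big)=-\tfrac{3+2\g}{10}.
\end{gather*}
It remains to check that $P_0\bar\B(W,W)=0$. Two acoustic modes $k,l$ contribute to this term only if $|k|=|l|$ and their signs are opposite. The temperature component is then proportional to $(k+l)\cdot(k-l)=0$. Up to a gradient, the velocity component is proportional to
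\[
(k\cdot(k+l))\,l+(l\cdot(k+l))\,k=\tfrac12|k+l|^2(k+l),
\]
which is itself a gradient. This proves the equivalence.

\emph{Step 2: energy.} We claim that $\langle\bar\B(U,U),U\rangle_{L^2}=0$. By density, we may take for $U$ a real trigonometric polynomial. Write $U^s=e^{-s\A}U=pM$. Then $\langle\bar\B(U,U),U\rangle$ is the average over $s\in\R$ of $\langle\B(U^s,U^s),U^s\rangle$. We saw in Section \ref{hydro} that $\B(U^s,U^s)=\frac12\pi\,v\cdot\nabla_x(p^2M)^\perp$. Since $(v\cdot\nabla_xU^s)^\perp=(v\cdot\nabla_xp+\partial_sp)M$,
\[
\langle\B(U^s,U^s),U^s\rangle=-\frac12\iint p^2(v\cdot\nabla_xp+\partial_sp)M=-\frac16\frac d{ds}\iint p^3M .
\]
The average of the right side is zero. With $\nu=\min(\nu_0,\nu_1)$, it follows that
\begin{equation}\label{L2}
\frac d{dt}\|\bar U\|_{L^2}^2+2\nu\|\nabla\bar U\|_{L^2}^2\le C\xi\|\bar U\|_{L^2}^2 .
\end{equation}

\emph{Step 3: life span.} We use homogeneous Sobolev norms, and write $|U|_1=\sum_k|\hat U_k|\lesssim\|U\|$. The $k$th Fourier coefficient of $\bar\B(U,V)$ is bounded by $C|k|\sum_l|\hat U_l||\hat V_{k-l}|$. Hence, for $s\ge0$,
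\begin{equation}\label{tame}
\|\bar\B(U,V)\|_{H^{s-1}}\lesssim|U|_1\|V\|_{H^s}+\|U\|_{H^s}|V|_1 .
\end{equation}
The usual fixed point argument gives a unique local solution in $C_tH^m\cap L^2_tH^{m+1}$, on an interval whose length depends only on the norm of the datum. Moreover,
\begin{equation}\label{Hs}
\frac d{dt}\|\bar U\|_{H^s}^2+\nu\|\bar U\|_{H^{s+1}}^2\le C_s\big(\xi+|\bar U|_1^2\big)\|\bar U\|_{H^s}^2 .
\end{equation}
The equation for $\vartheta$ is linear, so $\vartheta$ stays bounded in $H^m$ as long as $u$ does.

For $W$ we follow \cite{Ma,Da}. A resonance $\pm|k|\pm|l|=\pm|k+l|$ forces $k$ and $l$ to be collinear. So $\bar\B(W,W)$ acts separately on each line $\mathsf L$ through the origin. On such a line, $\sum_{l\in\mathsf L\cap\mathbb Z^3\setminus\{0\}}|l|^{-2}\le\pi^2/3$, and therefore $\sum_{l\in\mathsf L}|\hat W_l|\lesssim\|W\|_{H^1}$. Apply the convolution inequality on each line, and sum the squares. This gives
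\[
\|\bar\B(W,W)\|_{H^{m-1}}\lesssim\|W\|_{H^1}\|W\|,
\]
and so
\[
\frac d{dt}\|W\|^2\le C\big(\|\mathbf h\|^2+\|W\|_{H^1}^2\big)\|W\|^2 .
\]
By \eqref{L2}, $\|W\|_{H^1}^2$ is integrable on bounded intervals. Thus $W$ exists on $[0,T^*)$.

\emph{Step 4: decay and stability.} Suppose that $T^*=\infty$. Since $\xi(t)\to0$, \eqref{L2} and Poincar\'e's inequality give $\int_0^\infty\|\bar U\|_{H^1}^2dt<\infty$. So there is a large time at which both $\xi$ and $\|\bar U\|_{H^1}$ are small. Take $s=1$ in \eqref{Hs}, and use $|\bar U|_1\lesssim\|\bar U\|_{H^2}$. From that time on, the right side is absorbed, and so $\int_0^\infty|\bar U|_1^2dt<\infty$. The factor $\exp(C\int_0^t\xi)$ grows only polynomially. Hence \eqref{Hs} gives the bounds on $\bar U$, with $\lambda=\nu/4$.

For either choice of $I$, \eqref{tame} shows that $V=\bar U'-\bar U$ satisfies
\[
\frac d{dt}\|V\|^2+\nu\|V\|_{H^{m+1}}^2\le C\big(\xi+\|\bar U\|^2+\|V\|^2\big)\|V\|^2 .
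\]
Gronwall's lemma and a continuity argument give the stability estimate and the bounds on $\bar U'$. For smooth data, \eqref{Hs} gives the decay of all space derivatives, and the equation gives that of the time derivatives.
\end{proof}

\end{document}
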